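\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Am}{\operatorname{Am}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\st}{{\operatorname{st}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Optimal Bounds for Class Groups of Dihedral Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

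\begin{abstract}
Let $p$ be an odd prime, and let $K$ and $k$ be intermediate fields of
degrees $p$ and $2$ in a dihedral extension $L/F$ of degree $2p$.
Assuming only that $L/k$ is unramified, we find all relations between
the $p$-ranks of $\Cl(F)$, $\Cl(k)$, $\Cl(K)$ and the index
$(E_F:NE_K)$. In particular we prove an upper bound conjectured by
Lemmermeyer. For base fields of class number prime to $p$ we determine
which pairs of $p$-class groups occur. The inequalities extend to all
Frobenius extensions of degree $mp$, with arbitrary ramification.
\end{abstract}

\maketitle

\section{A Brief History of the Problem}

For a number field $F$ we write $E_F$ for the unit group, $h(F)$ for the
class number, $\Cl_p(F)$ for the $p$-class group and $r_p(F)$ for its
rank; the prime $p$ is always odd. Consider an extension $L/F$ whose
Galois group is the dihedral group $D_p$ of order $2p$, with
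intermediate fields $k$ and $K$ of degrees $2$ and $p$. How much does
$\Cl_p(k)$ tell us about $\Cl_p(K)$?

If $F = \Q$, $p = 3$ and $L/k$ is unramified, then $r_3(K) = r_3(k)-1$.
This was conjectured by Callahan \cite{Cal} and proved by G.~Gras
\cite{Gras} and Gerth \cite{Ger}. For larger primes the equality has to
be replaced by two inequalities, which are due to B\"olling \cite{Boe}:

\begin{prop}
If $F = \Q$, $k$ is complex and $L/k$ is unramified, then
$r_p(k)-1 \le r_p(K) \le \frac{p-1}2(r_p(k)-1)$.
\end{prop}

Over other base fields the units intervene. Define $e$ by
$p^e = (E_F:N_{K/F}E_K)$. The main theorem of Lemmermeyer \cite{Lem}
is the following:

\begin{prop}\label{PL}
If $p \nmid h(F)$ and $L/k$ is unramified, then $r_p(k)-1-e \le r_p(K)$.
\end{prop}

He added two conjectures on this situation; we keep his numbering.

\medskip\noindent
{\bf Conjecture 2.} {\em The hypotheses of Proposition \ref{PL} imply
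$r_p(K) \le \frac{p-1}2(r_p(k)-1)$.}

\medskip\noindent
{\bf Conjecture 3.} {\em Let $F$ be given, with $p \nmid h(F)$. All
integers $r \ge 1$, $R \ge 0$ and $0 \le e \le \dim E_F/E_F^p$ with
$r-1-e \le R \le \frac{p-1}2(r-1)$ occur as the invariants $r_p(k)$,
$r_p(K)$, $e$ of a $D_p$-extension $L/F$ with $L/k$ unramified.}

\medskip
Conjecture 2 is treated in \cite{Lem} for $p = 3$, for $r_p(k) = 1$ and
for $\Cl_p(k) \simeq (p,p)$. Using \'etale cohomology, Klys \cite{Klys}
later found linear upper and lower bounds for dihedral and some other
metacyclic extensions of $\Q$, again with $L/k$ unramified. For ramified
metacyclic extensions, see Jaulent \cite{Jau,Jau2} and, in the case
$K = \Q(\sqrt[p]{\ell}\,)$, Schaefer \& Stubley \cite{SS}.

Conjecture 3 asks for fields with prescribed class groups. Yahagi
\cite{Yah} showed that every finite abelian $p$-group is a $p$-class
group, and Ozaki \cite{Oza} that every finite $p$-group is the group of
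a $p$-class field tower; see also Hajir, Maire \& Ramakrishna
\cite{HMR}. Iorga \cite{Ior} proved a version of Ozaki's theorem with
Galois action. It starts from a field that contains the $p$-th roots of
unity and has class number prime to $p$, and it realizes one group at a
time. We want all odd $p$ and a common base field for many extensions,
so we will give a separate construction.

\section{The Main Results}

Our first theorem removes the hypothesis on $h(F)$ from Proposition
\ref{PL}, supplies the upper bound, and shows that there are no further
relations.

\begin{thm}\label{T1}
Let $L/F$ be a $D_p$-extension with $L/k$ unramified, and put
$f = r_p(F)$, $r = r_p(k)$, $R = r_p(K)$. Then $f \le r-1$, $e \le r-1$,
and
$$ \max\{f,\ r-f-1-e\} \ \le \ R \ \le \ f + \frac{p-1}2\,(r-1). $$
Conversely, all integers $f, r, R, e \ge 0$ satisfying these
inequalities come from such an extension of totally real fields.
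\end{thm}

For $f = 0$ this proves Conjecture 2. It also shows that Conjecture 3
needs a correction: whenever $E_F \ne E_F^p$, it predicts the impossible
triple $(r,R,e) = (1,0,1)$. The missing condition $e \le r-1$ is easy,
and is implicit in the formula for the capitulation kernel in
\cite{Lem}. The point is that nothing else is missing when $F$ may vary.

Under the hypotheses of Proposition \ref{PL} we can describe the groups
themselves. Let $\sigma$ generate $\Gal(L/k)$, let $\Am$ be the group of
classes in $\Cl_p(L)$ fixed by $\sigma$, and let $\OO^+$ be the discrete
valuation ring $\Z_p[\zeta_p+\zeta_p^{-1}]$.

\begin{thm}\label{T2}
Let $L/F$ be a $D_p$-extension with $L/k$ unramified and $p \nmid h(F)$.
Then $\Cl_p(K)$ is an $\OO^+$-module, with $\zeta_p+\zeta_p^{-1}$ acting
as $\sigma+\sigma^{-1}$. Its minimal number of generators $d$ is given
by $p^{d+1} = (\Cl_p(k):N_{L/k}\Am)$, and for $r = r_p(k)$ we have
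\begin{equation}\label{Ed}
  0 \le e \le r-1, \qquad r-1-e \le d \le r-1.
\end{equation}
Conversely, let $A$ be a finite abelian $p$-group of rank $r$, let $C$
be a finite $\OO^+$-module whose minimal number of generators is $d$,
and let $e$ satisfy \eqref{Ed}. Then there is such an extension with
$\Cl_p(k) \simeq A$, $\Cl_p(K) \simeq C$ and $(E_F:NE_K) = p^e$. Any
finite set of such triples $(A,C,e)$ can be realized over one totally
real field $F$.
\end{thm}

Keeping track of degrees, we get the corrected Conjecture 3 in any
bounded range of $r$, over a suitable base field:

\begin{thm}\label{T3}
For every $r_0 \ge 1$ there is a totally real field $F$ with
$p \nmid h(F)$ and $(F:\Q) \le 5p^5r_0$ that has the following property.
A triple of integers $(r,R,e)$ with $r \le r_0$ comes from a
$D_p$-extension $L/F$ with $L/k$ unramified if and only if
$$ 0 \le e \le r-1 \quad \text{and} \quad
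   r-1-e \le R \le \frac{p-1}2\,(r-1). $$
\end{thm}

For fixed $p$ the degree has the smallest possible order of magnitude,
because $e = r_0-1$ forces $(F:\Q) \ge r_0-1$. We do not prove the
corrected conjecture for a base field given in advance. For $F = \Q$
this would imply that the $p$-class ranks of quadratic fields are
unbounded.

Theorem \ref{T1} is a special case of a result on Frobenius groups. Let
$m > 1$ divide $p-1$, let $\omega \in \Z_p$ be a primitive $m$-th root
of unity, and put
$$ F_{mp} = \la \sigma, \tau: \sigma^p = \tau^m = 1,\
            \tau\sigma\tau^{-1} = \sigma^\omega \ra,
   \qquad H = \la \tau \ra. $$
Thus $F_{2p} = D_p$. A $\Z_p[H]$-module $X$ is the direct sum of its
eigenspaces $X(i) = \{a \in X: \tau a = \omega^i a\}$, where $i$ is read
modulo $m$. For an $F_{mp}$-extension $L/F$, let $k$ and $K$ be the
fixed fields of $\sigma$ and $\tau$. Let $A$ be the Galois group over
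$k$ of the $p$-genus field of $L/k$, that is, of the largest abelian
$p$-extension of $k$ that contains $L$ and is unramified over $L$. If
$L/k$ is unramified, then $A = \Cl_p(k)$. Put
$$ g_i = \rk A(i), \qquad e_i = \dim\,(E_k/N_{L/k}E_L)(i), $$
as well as $n_1 = g_1-1$, $n_i = g_i$ for $2 \le i \le m$, and
$n = n_1 + \dots + n_m$. Observe that $e_m = e$, and that $n_1 \ge 0$
because $A$ maps onto $\la\sigma\ra$.

\begin{thm}\label{T4}
Let $L/F$ be any $F_{mp}$-extension of number fields, and put
$R = r_p(K)$.
\begin{enumerate}
\item[a)] For $1 \le j \le m$ we have
$$ n_j - \sum_{i=j+1}^m e_i \ \le \ R \ \le \ r_p(F) + \frac{p-1}m\,n. $$
\item[b)] If $L/k$ is unramified, then moreover $r_p(F) = n_m$,
$$ \sum_{i=1}^m e_i \le n, \qquad \text{and} \qquad
   \sum_{i=1}^j e_i - \sum_{i=1}^{j-1} n_i \le R
   \quad (1 \le j \le m). $$
\item[c)] Assume that there is a real cyclic field of degree $m$ over
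$\Q$ whose conductor and class number are prime to $p$. Then all
integers $n_i, e_i, R \ge 0$ satisfying a) and b) come from a totally
real $F_{mp}$-extension with $L/k$ unramified.
\end{enumerate}
\end{thm}

For given $m$, the assumption in c) clearly holds for all but finitely
many $p$. For $m \le 6$ it holds for every $p \equiv 1 \bmod m$: use the
real cyclic fields of conductors $8$, $9$, $16$, $25$, $36$, which have
class number $1$. By c), the bounds in a) are attained. We do not
classify the invariants that occur among ramified extensions.

To deduce Theorem \ref{T1}, take $m = 2$, so that $n_1 = r-f-1$,
$n_2 = f$ and $e_2 = e$. For the converse choose $e_1 = 0$. The only
additional condition in b) is then $e - n_1 \le R$, and this holds since
$e - n_1 \le f \le R$.

The inequalities are proved by embedding $\Cl_p(L)$ in the module that
occurs in the proof of the principal ideal theorem. For the converse
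statements we show that $\Cl_p(L)$ can be any finite
$\Z_p[F_{mp}]$-module, and then write down suitable modules.

\section{Preliminaries}

Modules are written additively, with Galois groups acting on the left.
We write $X[a]$ for the kernel of $a$ on $X$, and we put
$\rk X = \dim X/pX$ and $\len X = \log_p \# X$. Elements of $X(i)$ are
said to have degree $i$. Since $p \nmid m$, taking eigenspaces is exact,
and we may identify $\Cl_p(K) = \Cl_p(L)(0)$ and
$\Cl_p(F) = \Cl_p(k)(0)$. Put
$$ \mu = \frac{p-1}m, \qquad \Lambda = \Z_p[\sigma], \qquad
   \nu = 1 + \sigma + \dots + \sigma^{p-1}, \qquad
   I = (\sigma-1)\Lambda, $$
and let $\tau$ act on $\Lambda$ by conjugation. It is convenient to
generate $I$ by an eigenvector of $\tau$; compare \cite{Jau}.

\begin{lem}\label{Lx}
There is an $x \in \Lambda(1)$ such that $I = x\Lambda$,
$\Lambda = \Z_p[x]$ and $\nu = p + x^{p-1}$.
\end{lem}

\begin{proof}
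Write $\OO = \Z_p[\zeta_p] = \Z_p[\pi]$ with $\pi^{p-1} = -p$. The map
$\sigma \mapsto (1,\zeta_p)$ identifies $\Lambda$ with
$\{(a,b) \in \Z_p \times \OO: a \equiv b \bmod \pi\}$, the ideal $I$
with $0 \times \pi\OO$, and $\nu$ with $(p,0)$. The quotient
$\tau(\pi)/\pi$ is a $(p-1)$-th root of unity congruent to
$(\zeta_p^\omega-1)/(\zeta_p-1) \equiv \omega \bmod \pi$, so it equals
$\omega$. Now take $x = (0,\pi)$.
\end{proof}

Thus a $\Z_p[F_{mp}]$-module is the same thing as a $\Z/m\Z$-graded
$\Lambda$-module in which $x$ raises degrees by $1$. Its Tate cohomology
groups with respect to $\la\sigma\ra$ are the $\F_p$-vector spaces
$X[x]/\nu X$ and $X[\nu]/xX$.

Let $\Am_\st \subseteq \Am$ be the group of classes containing a
$\sigma$-invariant ideal. We will use the classical exact sequence
\begin{equation}\label{EAm}
  0 \lra \Am_\st \lra \Am \stackrel{\vartheta}{\lra}
  (E_k \cap NL^\times)/NE_L \lra 0,
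\end{equation}
where $N = N_{L/k}$ and $\vartheta([\fa]) = N\alpha$ if
$\sigma(\fa)/\fa = (\alpha)$; see \cite[\S 3]{Lem}. As observed in
\cite[\S 4]{Lem}, the map $\vartheta$ raises degrees by $1$. Indeed, if
$s\omega \equiv 1 \bmod p$ with $s > 0$, then
$(\sigma-1)\tau = \tau(1 + \sigma + \dots + \sigma^{s-1})(\sigma-1)$,
whence $\vartheta(\tau c) = \omega^{-1}\tau\vartheta(c)$.

\section{Galois Action}

Let $L/F$ be any $F_{mp}$-extension and $L^1$ the Hilbert $p$-class
field of $L$. Put $G = \Gal(L^1/k)$ and $G_L = \Gal(L^1/L) = \Cl_p(L)$,
so that $A = G/G'$. We lift $\tau$ to an element of order $m$ in
$\Gal(L^1/F)$. Let $I_G$ and $I_{G_L}$ be the augmentation ideals of
$\Z_p[G]$ and $\Z_p[G_L]$, and put
$$ Y = I_G/I_{G_L}I_G. $$
This is a $\Z_p[F_{mp}]$-module, with $\sigma$ acting by left
multiplication and $\tau$ by conjugation. The module $Y$ is classical
\cite[Ch.~XIII]{AT}; it was recently combined with Ozaki's theorem in
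\cite{KO}. Let $\iota: \Cl_p(k) \to \Cl_p(L)$ denote the extension of
ideal classes.

\begin{lem}\label{LY}
There is an exact sequence $0 \to \Cl_p(L) \to Y \to I \to 0$ of graded
modules. We have $Y/xY = A$ and $Y[x] = \Am$, and the map
$\nu: Y/xY \to Y[x]$ is the composite of $A \to \Cl_p(k)$ and $\iota$.
In particular, $\nu Y = \iota\Cl_p(k)$ and
\begin{equation}\label{ERk}
  \rk Y(0) = r_p(K) + \mu.
\end{equation}
\end{lem}

\begin{proof}
The sequence comes from the $G_L$-homology of
$0 \to I_G \to \Z_p[G] \to \Z_p \to 0$; its first map is
$c \mapsto c-1$. Next, $Y/xY = I_G/I_G^2 = G/G'$, and $Y[x] = \Am$ since
$I[x] = 0$. If $t \in G$ lifts $\sigma$, then $\nu(t-1) = t^p-1$. Hence
$\nu$ agrees with the transfer $G/G' \to G_L$ on $t$ and on $G_L$, and
therefore everywhere. By class field theory, the transfer is induced by
the inclusion of the id\`eles of $k$ into those of $L$. Finally
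\eqref{ERk} holds because $I$ has the $\Z_p$-basis $x, \dots, x^{p-1}$,
so that $I(0)$ is free of rank $\mu$.
\end{proof}

Now put
$$ a_i = \dim\,(Y[x]/\nu Y)(i), \qquad b_i = \dim\,(Y[\nu]/xY)(i). $$
Since $Y[\nu]/xY \subseteq A[p]$, we have $b_i \le g_i$. Ramified primes
contribute to both $a_{i-1}$ and $b_i$. The next result says that they
do no harm to the difference.

\begin{prop}\label{Pab}
We have $a_{i-1} - b_i \le e_i$ for all $i$. If $L/k$ is unramified,
then $a_{i-1} = e_i$ and $e_1 + \dots + e_m \le n$.
\end{prop}

\begin{proof}
Let $P$ be the permutation module over $\F_p$ on the primes of $k$ that
ramify in $L$. Put $t_i = \dim P(i)$ and
$u_i = \dim\,(E_k/E_k \cap NL^\times)(i)$. The group of
$\sigma$-invariant ideals modulo ideals from $k$ is isomorphic to $P$,
so $\Am_\st/\iota\Cl_p(k)$ is a quotient of $P$. With \eqref{EAm} and
Lemma \ref{LY} this gives
\begin{equation}\label{Ea}
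  a_{i-1} \le t_{i-1} + e_i - u_i,
\end{equation}
with equality if $P = 0$.

Let $U_k$ and $U_L$ be the groups of unit id\`eles. The kernel of
$A \to \Cl_p(k)$ is $U_k/E_kNU_L$. The local norm residue symbols give an
$H$-isomorphism $U_k/NU_L \simeq P \otimes \la\sigma\ra$, and by Hasse's
norm theorem the image of $E_k$ in this group is
$E_k/E_k \cap NL^\times$. Since $\la\sigma\ra$ has degree $1$, the part
of degree $i$ of the kernel has dimension $t_{i-1} - u_i$. The kernel is
killed by $\nu: A \to Y[x]$, hence $b_i \ge t_{i-1} - u_i$. Together
with \eqref{Ea} this proves the first claim.

If $L/k$ is unramified, then all $t_i$ and $u_i$ vanish, and
$a_{i-1} = e_i$. The modules $Y$ and $I$ have the same Herbrand quotient
$1/p$, so $\sum a_i = \sum b_i - 1 \le n$.
\end{proof}

\section{The Lower Bounds for $r_p(K)$}

\subsection{The general case}

On $\bar Y = Y/pY$, the element $x$ acts as a nilpotent operator of
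degree $1$. By the graded Jordan normal form, $\bar Y$ has a basis
consisting of strings $y, xy, \dots, x^{l-1}y$, where $y$ is homogeneous
and $x^ly = 0$. Exactly $g_i$ strings begin in degree $i$, and by
\eqref{ERk} exactly $r_p(K) + \mu$ basis vectors have degree $0$. We
must therefore show that few strings end before they reach degree $0$.
Call a string \emph{short} if $l \le p-2$.

\begin{prop}\label{PS}
At most $g_i + e_i$ short strings end in degree $i-1$.
\end{prop}

\begin{proof}
The last vectors of the short strings form a basis of
$$ S = \bar Y[x]/(\bar Y[x] \cap x^{p-2}\bar Y). $$
Since $\nu \equiv x^{p-1} \bmod p$, the natural map $Y[x] \to S$ kills
$\nu Y$. Let $S'$ be its cokernel; then
$\dim S(i-1) \le a_{i-1} + \dim S'(i-1)$.

Define $\delta: A[p] \to S'$ as follows. If $z \in Y$ represents an
element of $A[p]$, write $pz = xy$, and let $\delta(z)$ be the class of
$y$. This is well defined: $y$ is unique modulo $Y[x]$, and for $z = xw$
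we may take $y = pw$. The map $\delta$ lowers degrees by $1$. It is
onto, because every element of $\bar Y[x]$ is represented by some $y$
with $xy \in pY$. If $\nu z = 0$, then Lemma \ref{Lx} allows us to take
$y = -x^{p-2}z$, so $\delta$ kills $Y[\nu]/xY$. Hence
$\dim S'(i-1) \le g_i - b_i$, and the claim follows from Proposition
\ref{Pab}.
\end{proof}

The module $\bar Y$ maps onto $I/pI$, which is a single string of length
$p-1$ beginning in degree $1$. The first vector of some string of
$\bar Y$ must map to a generator of $I/pI$. That string begins in degree
$1$ and has length at least $p-1$, so it contains $\mu$ vectors of
degree $0$. Discard it. Of the remaining strings, $n_i$ begin in degree
$i$, and at most $r_p(K)$ meet degree $0$.

Consider the $n_j + \dots + n_m$ remaining strings that begin in one of
the degrees $j, \dots, m$. If such a string does not meet degree
$m \equiv 0$, then it ends in a degree $i-1$ with $j < i \le m$, and its
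length is at most $m-1 \le p-2$. Since $g_i = n_i$ for these $i$,
Proposition \ref{PS} yields
$$ r_p(K) \ \ge \ \sum_{i=j}^m n_i - \sum_{i=j+1}^m (n_i + e_i)
          \ = \ n_j - \sum_{i=j+1}^m e_i. $$
This is the lower bound in Theorem \ref{T4}.a).

\subsection{The unramified case}

Assume that $L/k$ is unramified, fix $1 \le j \le m$, and put
$Z = \{z \in Y(0): x^jz = 0\}$. Then $Z \subseteq \Cl_p(K)$ since
$I[x] = 0$. As $j \le p-1$, Lemma \ref{Lx} gives
$pZ = \nu Z \subseteq \nu Y(0)$, hence
$$ r_p(K) \ge \rk Z \ge \len Z - \len \nu Y(0). $$
The map $x: Y(i) \to Y(i+1)$ has kernel $Y[x](i)$ and cokernel $A(i+1)$.
The length of the kernel minus the length of the cokernel is additive
under composition. Applying this to $x^j: Y(0) \to Y(j)$ we find
$$ \len Z = \len Y[x](0)
   + \sum_{i=1}^{j-1} \big(\len Y[x](i) - \len A(i)\big)
   + \len \frac{xY(j-1)}{x^jY(0)}. $$
The map $\nu: A(i) \to Y[x](i)$ shows that the $i$-th term of the sum is
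$a_i - b_i$, which is at least $e_{i+1} - g_i$ by Proposition \ref{Pab}.
If $j \ge 2$, then the last quotient is nonzero: it maps onto
$xI(j-1)/x^jI(0)$, and $x^j$ lies in $xI(j-1)$ but not in $x^jI$. This
makes up for the difference between $g_1$ and $n_1$. Since
$\len Y[x](0) - \len \nu Y(0) = a_0 = e_1$, we get
$$ r_p(K) \ge \sum_{i=1}^j e_i - \sum_{i=1}^{j-1} n_i. $$
Together with Proposition \ref{Pab} and $A(0) = \Cl_p(F)$, this proves
Theorem \ref{T4}.b).

\section{The Upper Bound for $r_p(K)$}

\subsection{The general case}

By Nakayama's lemma, $Y$ is generated over $\Lambda$ by $n+1$
homogeneous elements $y$. By Lemma \ref{Lx}, the elements
$y, xy, \dots, x^{p-2}y$ generate $Y/\nu Y$ over $\Z_p$, and for each
$y$ exactly $\mu$ of them have degree $0$. Moreover
$\nu Y(0) = \iota\Cl_p(F)$ has rank at most $r_p(F)$. Thus
$$ r_p(K) + \mu = \rk Y(0) \le r_p(F) + \mu(n+1), $$
and the proof of Theorem \ref{T4}.a) is complete.

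\subsection{The case $m = 2$, $p \nmid h(F)$}

We now prove the first half of Theorem \ref{T2}. Here $A(0) = 0$, so
$Y(0) = xY(1)$ is killed by $\nu$. It is therefore a module over
$\Lambda(0)/(\nu) = \Z_p[\pi^2] = \OO^+$. Since $I(0) = \pi^2\OO^+$ is
free, we have $Y(0) \simeq \Cl_p(K) \oplus \OO^+$, and so $Y(0)/x^2Y(0)$
has order $p^{d+1}$.

Multiplication by $x$ maps $A = Y(1)/xY(0)$ onto $Y(0)/x^2Y(0)$. Its
kernel is the image of $Y[x](1)$ in $A$, which is $N\Am$. This image
contains the image $pA$ of $\nu Y(1)$, with index at most
$p^{a_1} = p^e$. Thus $p^{d+1} = (A:N\Am)$ lies between $p^{r-e}$ and
$p^r$. Finally, $e \le r-1$ by Proposition \ref{Pab}.

\section{Changing the Base Field}

In this section we construct extensions with prescribed class groups.
The idea, which goes back to Yahagi \cite{Yah}, is to make a cyclic base
change whose genus field is the whole Hilbert $p$-class field. As in
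\cite{Oza,HMR}, the ramified primes are selected with the help of a free
Galois module of units.

Let $F$ be totally real and unramified at $p$, with $p \nmid h(F)$. Let
$k_1, \dots, k_s$ be linearly disjoint, totally real extensions of $F$
with group $H$, and assume that each $\Cl_p(k_i)$ is cyclic (possibly
trivial). Let $B_i$ be the Hilbert $p$-class field of $k_i$, and put
$\Omega_i = \Gal(B_i/F)$ and $B = B_1 \cdots B_s$. A $p$-group with
cyclic abelianization is cyclic, so $p \nmid h(B_i)$. Also, $\Omega_i$
has no quotient of order $p$, since such a quotient would give an
unramified extension of $F$.

\begin{lem}\label{LD}
Let $B_i'/k_i$ be finite $p$-extensions, normal over $F$, such that no
$\Gal(B_i'/F)$ has a quotient of order $p$. Then the $B_i'$ are linearly
disjoint over $F$.
\end{lem}

\begin{proof}
Take an automorphism of the compositum that induces $\tau$ on $k_i$ and
the identity on the other $k_j$. Raising it to a large power of $p$, we
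may assume that it is trivial on all $B_j'$ with $j \ne i$. Hence the
automorphisms trivial on these $B_j'$ restrict to a normal subgroup of
$p$-power index in $\Gal(B_i'/F)$. This must be the whole group.
\end{proof}

\begin{prop}\label{PB}
Let $q > 1$ be a power of $p$. For each $i$ let $M_i$ be a module over
$\Lambda_i = (\Z/q\Z)[\Omega_i]$ with $g \ge 1$ generators
$y_{i1}, \dots, y_{ig}$. If $s > 1$, assume that the coinvariants
$(M_i)_{\Omega_i}$ vanish. Suppose that
$$ (F:\Q) > D := 2g\,(1 + \max_i \#\Omega_i). $$
Then there is a cyclic extension $F'/F$ of degree $q$, unramified at $p$
and linearly disjoint from $B$, such that for all $i$ we have
$\Cl_p(B_iF') \simeq M_i$, and the Hilbert $p$-class field of $B_iF'$
has Galois group $M_i \rtimes \Omega_i$ over $F'$.
\end{prop}

\begin{proof}
For a field $T$ put $X_T = T^\times/T^{\times q}$. Totally real fields
contain no nontrivial $q$-th root of unity, so Hilbert's Theorem 90
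gives $X_T = X_{T'}^{\Gal(T'/T)}$ for normal extensions $T'/T$ of such
fields. For totally real $T$ the map $X_T \to X_{T(\zeta_q)}$ is
injective as well: its kernel is
$H^1(\Gal(T(\zeta_q)/T), \la\zeta_q\ra)$, which vanishes because complex
conjugation is central and acts as $-1$.

\smallskip\noindent
\emph{Step 1: free modules of units.} The norm
$E_{B_i} \otimes \Z_p \to E_{k_i} \otimes \Z_p$ is onto. In fact, a unit
$\eps$ of $k_i$ is the norm of some $\alpha \in B_i$ by Hasse's theorem,
and $(\alpha) = t(\fa)/\fa$ for an ideal $\fa$ and a generator $t$ of
$\Gal(B_i/k_i)$. It follows that $\eps^{h(B_i)}$ is the norm of a unit.

By the unit theorem of Dirichlet and Herbrand, each eigenspace of
$E_{k_i} \otimes \Z_p$ is free of rank at least $(F:\Q)-1 \ge D$. Fix
$\eps_1, \dots, \eps_D$ forming part of a basis of $E_F \otimes \Z_p$.
For each $i$, choose $\xi_1, \dots, \xi_D \in E_{k_i} \otimes \Z_p$
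whose components of degree $0$ are the $\frac1m\eps_l$, and whose
components of any other degree are part of a basis of that eigenspace.
The $\xi_l$ freely generate a $(\Z/q\Z)[H]$-submodule of $X_{k_i}$.
Choose $\eta_{il} \in E_{B_i} \otimes \Z_p$ with norm $\xi_l$ in $k_i$;
the norm of $\eta_{il}$ to $F$ is then $\eps_l$.

The $\eta_{il}$ freely generate a $\Lambda_i$-submodule $\Phi_i$ of
$X_{B_i}$. Otherwise the module of relations would contain a nonzero
element fixed by the $p$-group $\Gal(B_i/k_i)$. This element would be a
multiple of the norm of that group, and so would give a relation between
the $\xi_l$.

It follows that $\Phi_i \cap X_F$ is the free $\Z/q\Z$-module $\Phi_0$
on the $\eps_l$. The rings $\Z/q\Z$ and $\Lambda_i$ are self-injective.
Hence we can choose a projection $\rho_0: X_F \to \Phi_0$, glue it to
the identity on $\Phi_i$, and extend the result to a $\Lambda_i$-linear
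projection $\rho_i: X_{B_i} \to \Phi_i$.

\smallskip\noindent
\emph{Step 2: linear forms.} Let $V_i$ be the free $\Lambda_i$-module
on $w_1, \dots, w_{2g}$, and let $W_i$ be the kernel of the surjection
$$ V_i \lra M_i \oplus \Z/q\Z, \qquad w_j \mapsto (y_{ij},1), \quad
   w_{g+j} \mapsto (0,1) \qquad (1 \le j \le g). $$
The augmentation $V_i \to (\Z/q\Z)^{2g}$ maps $W_i$ into the module
$W_0$ of vectors with coordinate sum $0$. If $(M_i)_{\Omega_i} = 0$, it
maps $W_i$ onto $W_0$, because taking coinvariants is right exact.

Every subgroup of $V_i$ is generated by $2g\,\#\Omega_i$ elements.
Therefore there are $\Lambda_i$-linear surjections
$\phi_i: \Phi_i \to W_i$ such that the augmentation of
$\phi_i(\eta_{il})$ does not depend on $i$. For $s = 1$ any surjection
will do. For $s > 1$, send the first $2g-1$ of the $\eta_{il}$ to lifts
of a fixed basis of $W_0$, and the others to generators of
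$\ker(W_i \to W_0)$.

Define linear forms $\lambda_{ij}: X_{B_i} \to \Z/q\Z$ by
\begin{equation}\label{Ela}
  \phi_i\rho_i(\alpha) = \sum_{j=1}^{2g} \sum_{\gamma \in \Omega_i}
  \lambda_{ij}(\gamma^{-1}\alpha)\,\gamma w_j.
\end{equation}
If $\alpha \in X_F$ and $\rho_0(\alpha) = \sum c_l\eps_l$, then
$(\lambda_{ij}(\alpha))_j$ is the augmentation of
$\sum c_l\phi_i(\eta_{il})$. This vector lies in $W_0$ and does not
depend on $i$. By Lemma \ref{LD}, the intersection of $X_{B_i}$ with the
sum of the other $X_{B_{i'}}$ is fixed by $\Gal(B/F)$, hence lies in
$X_F$. Thus for each $j$ the $\lambda_{ij}$ glue to one linear form
$\lambda_j$ on $\sum_i X_{B_i} \subseteq X_B$.

\smallskip\noindent
\emph{Step 3: the ramified primes.} Choose primes $\fq_i$ of $k_i$ that
remain prime in $B_i$, and let $\Sigma_i$ be the set of primes of $B_i$
above $\fq_i \cap F$. Let $U \subseteq X_B$ be the finite group
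generated by the $\Sigma_i$-units of all the $B_i$. By Kummer theory,
$$ \Gal\big(B(\zeta_q, \sqrt[q]{U}\,)/B(\zeta_q)\big)
   = \Hom(U, \Z/q\Z). $$
Using Chebotarev's theorem, we choose one after the other primes
$\fP_1, \dots, \fP_{2g}$ of $B(\zeta_q)$, unramified and of degree $1$
over $\Q$, such that $\fP_j$ has Frobenius $\lambda_j|_U$. We take their
residue characteristics distinct from each other and from those of the
$\fq_i$. One more condition will be imposed on
$\fP_{g+1}, \dots, \fP_{2g}$ in a moment. The prime $v_j$ of $F$ below
$\fP_j$ is prime to $p$ and splits completely in $B(\zeta_q)$.

Take the multiplicative groups of the residue fields of $B_i$ above the
$v_j$, modulo $q$-th powers. The power residue symbols at the $\fP_j$
identify their direct sum with $V_i$, and by \eqref{Ela} the reduction
map on $\Sigma_i$-units is $\phi_i\rho_i$. So the units and the
$\Sigma_i$-units both have image $W_i$. As $p \nmid h(B_i)$, class field
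theory gives the following:
\begin{enumerate}
\item[(i)] The maximal abelian extension of $B_i$ of exponent dividing
$q$ that is unramified outside $v_1, \dots, v_{2g}$ has group
$V_i/W_i = M_i \oplus \Z/q\Z$. The primes in $\Sigma_i$ split completely
in it.
\item[(ii)] The maximal such extension $\tilde B_i$ that is unramified
outside $v_1, \dots, v_g$ has group
$V_i/(W_i + \sum_{j>g}\Lambda_iw_j) = M_i$.
\end{enumerate}

The field and the isomorphism in (ii) depend only on
$\fP_1, \dots, \fP_g$. The additional condition on $\fP_{g+j}$ is that,
for every $i$, the prime below it has Frobenius $y_{ij}$ in
$\tilde B_i/B_i$. To see that this can be met, put
$\tilde B = \tilde B_1 \cdots \tilde B_s$. Then
$\Gal(\tilde B/B) = \prod M_i$; for $s > 1$ this follows from Lemma
\ref{LD}. The ramification indices of $p$ in $\tilde B$ are prime to
$p$, so $\tilde B \cap B(\zeta_q) = B$. Since $\tilde B$ is totally
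real, $U$ injects into $X_{\tilde B(\zeta_q)}$. Therefore
$$ \Gal\big(\tilde B(\zeta_q, \sqrt[q]{U}\,)/B(\zeta_q)\big)
   = \prod_i M_i \times \Hom(U, \Z/q\Z), $$
and our conditions are compatible.

By (i), a decomposition group of $\fq_i$ is a complement to $M_i$ in
$\Gal(\tilde B_i/k_i)$. The latter is the Sylow $p$-subgroup of
$\Gal(\tilde B_i/F)$. Restriction of $H^2(\Omega_i,M_i)$ to a Sylow
$p$-subgroup is injective, so
$\Gal(\tilde B_i/F) \simeq M_i \rtimes \Omega_i$.

\smallskip\noindent
\emph{Step 4: the field $F'$.} By Step 2, the form $\sum_j \lambda_j$
vanishes on $E_F$. Since $p \nmid h(F)$, the product of the power
residue symbols at the $\fP_j$ defines a cyclic extension $F'/F$ of
degree $q$, totally ramified at every $v_j$ and unramified elsewhere. It
is linearly disjoint from $\tilde B$, in which $v_{2g}$ is unramified.
It remains to show that $\tilde B_iF'$ is the Hilbert $p$-class field of
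$B_iF'$.

Let $\gamma$ generate $\Gal(B_iF'/B_i)$, and put $C = \Cl_p(B_iF')$. The
inertia groups of $\tilde B_iF'/B_i$ above the $v_j$ are cyclic of order
dividing $q$, and they map onto $\la\gamma\ra$. Thus
$\tilde B_iF'/B_iF'$ is unramified, and its group $M_i$ is a quotient of
$C/(\gamma-1)C$. On the other hand, the class field of $C/(\gamma-1)C$
is abelian over $B_i$. Its group over $B_i$ is generated by inertia
groups of order $q$, because $p \nmid h(B_i)$. So this class field lies
in the field described in (i), and comparing degrees gives
$C/(\gamma-1)C = M_i$.

The primes of $B_iF'$ above $v_{g+1}, \dots, v_{2g}$ are fixed by
$\gamma$. Their Frobenius elements in $M_i$ are the conjugates of the
$y_{ij}$, and these generate $M_i$. Hence
$C = C[\gamma-1] + (\gamma-1)C$, and so $(\gamma-1)C = (\gamma-1)^2C$.
As $\gamma-1$ is nilpotent on $C$, we conclude that $(\gamma-1)C = 0$
and $C = M_i$.
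\end{proof}

Two applications of Proposition \ref{PB} now give the result we need.

\begin{prop}\label{PR}
Let $k_1^0, \dots, k_s^0$ be real cyclic fields of degree $m$ over $\Q$
with class numbers prime to $p$, such that
$k_1^0, \dots, k_s^0, \Q(\zeta_p)$ are linearly disjoint. Let $s$ pairs
$(M,\beta)$ be given, each consisting of a finite $\Z_p[F_{mp}]$-module
$M$ and an integer $\beta \ge 1$. If $s > 1$, assume that
$(M/xM)(0) = 0$ for all of them. Then there is a totally real field $F$
and, for each pair, a totally real $F_{mp}$-extension $L/F$ with $L/k$
unramified such that
$$ \Cl_p(k) \simeq M/xM \oplus \Z/p^\beta\Z, \qquad
   \Cl_p(K) \simeq M(0), $$
$$ e_i = \dim\,(M[x]/\nu M)(i-1) \quad \text{for all } i, $$
where the summand $\Z/p^\beta\Z$ has degree $1$. If all $\beta = 1$, and
all $M$ have $g \ge 1$ generators and are killed by $p^2$, then we can
achieve $(F:\Q) \le 2g(mp+1)p^4$.
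\end{prop}

\begin{proof}
Choose $g \ge 1$ such that every $M$ has $g$ generators, and let $p^c$
be the least power of $p$ exceeding $2g(1 + m\max p^\beta)$. By the
assumption on linear disjointness there is a prime
$\ell \equiv 1 \bmod p^c$ that is inert in every $k_i^0$. Let $F_0$ be
the subfield of degree $p^c$ of $\Q(\zeta_\ell)$. Only one prime
ramifies in the cyclic $p$-extension $k_i^0F_0/k_i^0$. Hence $k_i^0F_0$
has class number prime to $p$ by \cite[Theorem 10.4]{Was}, and so does
$F_0$.

Apply Proposition \ref{PB} over $F_0$ to the modules $\Z/p^\beta\Z$ on
which $\tau$ acts as $\omega$. We get a field $F_1$ for which these are
the $p$-class groups of the $k_i^0F_1$. They have no part of degree $0$,
so $p \nmid h(F_1)$. Over $F_1$, the groups
$\Omega_i = \Z/p^\beta\Z \rtimes H$ map onto $F_{mp}$ and therefore act
on the given modules $M$. Apply Proposition \ref{PB} to these, and call
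the resulting field $F$. In the special case we may take $q = p$ and
then $q = p^2$, which gives the bound for $(F:\Q)$.

Fix $i$ and the corresponding pair $(M,\beta)$, and put $k = k_i^0F$.
The Hilbert $p$-class field $T$ of $B_iF$ is unramified over $k$ with
group $M \rtimes \la t \ra$. Here $t$ has order $p^\beta$, acts on $M$
as $\sigma$, and satisfies $\tau t\tau^{-1} = t^\omega$. Let $L$ be the
fixed field of the abelian group $M \times \la t^p \ra$. Then
$T \subseteq L^1$. Since $L^1$ is abelian and unramified over $B_iF$, we
have in fact $T = L^1$. Thus $\Cl_p(L) = M \oplus \la t^p \ra$ and
$\Cl_p(k) = M/xM \oplus \la t \ra$. Moreover
$\Am = M[x] \oplus \la t^p \ra$, and the image of the transfer is
$\nu M \oplus \la t^p \ra$. The formula for $e_i$ now follows from
Proposition \ref{Pab}.
\end{proof}

\section{Examples}

We now write down modules that realize all the values allowed by our
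inequalities. They have the form $M = \cF/\cR$, where $\cF$ is a free
$\Lambda$-module on homogeneous generators and $\cR$ is a graded
submodule of finite index. Since $\cF[x] = \nu\cF$ and
$\cF[\nu] = x\cF$, multiplication by $x$ induces an isomorphism
$M[x]/\nu M \simeq \cR[\nu]/x\cR$. The last formula of Proposition
\ref{PR} therefore reads
\begin{equation}\label{Ee}
  e_i = \dim\,(\cR[\nu]/x\cR)(i).
\end{equation}
Summands of $\cR$ isomorphic to $\Lambda$ or $\Z_p$ contribute nothing
here. A summand isomorphic to $\OO$, with generator of degree $i$,
contributes $1$ to $e_i$.

\subsection{Prescribed class groups}

Let $m = 2$. There are infinitely many real quadratic fields with class
number prime to $p$; this is due to Davenport \& Heilbronn \cite{DH} for
$p = 3$ and to Byeon \cite{Bye} for $p > 3$. Hence fields $k_i^0$ as in
Proposition \ref{PR} exist for every $s$.

\begin{proof}[End of the proof of Theorem \ref{T2}]
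Given $(A,C,e)$, write
$$ A = \bigoplus_{u=0}^{r-1} \Z/p^{\alpha_u}\Z, \qquad
   C = \bigoplus_{u=1}^{r-1} \OO^+/\pi^{2c_u}\OO^+ $$
with $\alpha_u \ge 1$ and $c_u \ge 0$. By \eqref{Ed} this is possible
with $c_u \ge 1$ for all $u > e$. Put $\beta = \alpha_0$ and
$M = \bigoplus_{u=1}^{r-1} (\Lambda/J_u)y_u$, where the $y_u$ have
degree $1$ and
$$ J_u = \begin{cases}
   (p^{\alpha_u-1}\nu,\ x^{2c_u+1}) \simeq \Z_p \oplus \OO
       & \text{if } u \le e, \\
   (p^{\alpha_u-1}\nu + x^{2c_u}) \simeq \Lambda
       & \text{if } u > e. \end{cases} $$
In both cases $\Lambda/(J_u + x\Lambda) = \Z/p^{\alpha_u}\Z$. The part
of degree $0$ of the $u$-th summand of $M$ is
$\Lambda(1)/J_u(1) = \pi\OO^+/\pi^{2c_u+1}\OO^+$. Thus $(M/xM)(0) = 0$,
and Proposition \ref{PR} applies to any finite number of such pairs. It
gives $p \nmid h(F)$, $\Cl_p(k) \simeq A$ and $\Cl_p(K) \simeq C$. The
elements $x^{2c_u+1}y_u$ have degree $0$, so \eqref{Ee} shows that
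$(E_F:NE_K) = p^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The conditions are necessary by Theorem \ref{T4}.a) and b). For each
triple that satisfies them, take all $\alpha_u = 1$ in the construction
above, and choose $0 \le c_u \le \frac{p-1}2$ with sum $R$ and with
$c_u \ge 1$ for $u > e$. Then $C$ is elementary abelian of rank $R$.
Each $J_u$ contains $p\nu$ and $x^p$, hence also
$p^2 = p\nu + x^{2p-2}$. Proposition \ref{PR} with $g = r_0$ realizes
all these triples over one field of degree at most
$2r_0(2p+1)p^4 \le 5p^5r_0$.
\end{proof}

\subsection{Prescribed ranks}

To reach the lower bounds in general, we need relations that link
different generators.

\begin{proof}[Proof of Theorem \ref{T4}.c)]
Put $E = e_1 + \dots + e_m \le n$, and let $R_0 \ge 0$ be the largest of
the lower bounds for $R$ in a) and b). If $n = 0$, take $M = 0$.
Otherwise let $\cF$ be free on $y_1, \dots, y_n$, of degrees
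$1 \le d_1 \le \dots \le d_n \le m$, where the degree $i$ occurs $n_i$
times.

We form a list of $n$ \emph{targets}. It consists of the generators
$y_{E+1}, \dots, y_n$ and of $E$ formal symbols, $e_i$ of which have
degree $i$. Number the targets so that their degrees are
$1 \le d_1' \le \dots \le d_n' \le m$. We claim that
\begin{equation}\label{EM}
  d_u < d'_{u+R_0} \qquad \text{for } 1 \le u \le n-R_0.
\end{equation}
Indeed, put $j = d_u$, so that $\sum_{i<j} n_i < u$. The number of
targets of degree at most $j$ is
$$ \max\Big\{\sum_{i \le j} e_i,\
   \sum_{i \le j} n_i - \sum_{i>j} e_i\Big\}
   \ \le \ R_0 + \sum_{i<j} n_i \ < \ R_0 + u, $$
and \eqref{EM} follows.

Assign to $y_u$ the target with number $u + R_0$ modulo $n$, and let
$d_u^*$ be its degree. Choose an integer $c_u \ge 0$ such that
$l_u = d_u^* - d_u + mc_u$ is positive. Every $c_u \ge 1$ is allowed.
By \eqref{EM}, the value $c_u = 0$ is allowed for all but at most $R_0$
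indices $u$. Let $\cR$ be generated by the homogeneous elements
$$ \begin{array}{ll}
   x^{l_u}y_u + p\nu y_v & \text{if the target of $y_u$ is $y_v$}, \\
   x^{l_u}y_u & \text{if the target of $y_u$ is a symbol}, \\
   p\nu y_v & \text{for } v \le E.
   \end{array} $$
The space $\cF \otimes \Q_p$ is the direct sum of the $2n$ simple
modules generated by the $xy_u$ and the $\nu y_v$, and each of these
occurs in exactly one of the listed elements. Hence $M = \cF/\cR$ is
finite, and $\cR$ is the direct sum of the cyclic modules generated by
these elements. They are isomorphic to $\Lambda$, $\OO$ and $\Z_p$,
respectively.

Apply Proposition \ref{PR} with $s = 1$ and $\beta = 1$. The resulting
extension has the prescribed $n_i$ because $\cR \subseteq p\cF + x\cF$,
and it has the prescribed $e_i$ by \eqref{Ee}. Finally,
$$ M/pM = \bigoplus_{u=1}^n \big(\F_p[x]/(x^{l_u}, x^p)\big)\,y_u. $$
There are exactly $c_u$ multiples of $m$ among
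$d_u, \dots, d_u + l_u - 1$. So the $u$-th summand contributes
$\min\{c_u,\mu\}$ to $r_p(K) = \rk M(0)$ if $d_u < m$, and
$\min\{c_u,\mu+1\}$ if $d_u = m$. As the $c_u$ vary, $r_p(K)$ therefore
takes every value from $R_0$ to $n_m + \mu n$, and in particular the
value $R$.
\end{proof}

\end{document}
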